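# A short proof of the holomorphy of exterior square L-functions, gamma factors included

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K$ be a number field with adeles $\mathbb A$. Let $\pi$ be a unitary cuspidal automorphic representation of $GL_n(\mathbb A)$, $n\ge2$, and let $\chi$ be a unitary idele class character. We normalize $\chi$ and the central character of $\pi$ to be trivial on $\mathbb R_{>0}$, embedded diagonally at the archimedean places. Over $\mathbb Q$ this says that they have finite order, as in [MS, §2.1]. At an archimedean place where $\pi_v$ has Langlands parameter $\rho$, the local factor is $L(s,\wedge^2\rho\otimes\chi_v)$.

**Theorem.** *Let $S$ be a finite set of places containing the finite places where $\pi$ or $\chi$ ramifies. It need not contain any archimedean place. Then $L^S(s,\pi,\wedge^2\otimes\chi)$ is meromorphic on $\mathbb C$, is holomorphic outside $\{0,1\}$, and has at most simple poles at $0$ and $1$. It is entire if $n$ is odd.*

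**Previous results.** For $K=\mathbb Q$ this is the main theorem of Miller and Schmid [MS]. They pair automorphic distributions and evaluate an $O(n^2)$-dimensional oscillatory integral by explicit matrix decompositions. They rely on Kim [K] for odd $n$, and on Belt [B], who proved the case where $S$ contains all archimedean places. Stade [St] had computed the spherical archimedean Bump–Friedberg integral.

For $\chi=1$ the ramified finite factors can also be included, which we do not attempt. Grbac [G] deduced this from Arthur's classification. Jo and Yadav [JY] recently gave another proof, and theirs is the most direct treatment of the archimedean factor that I know. Its induction is short, but it depends on the archimedean functional equation of the Jacquet–Shalika integrals. That equation is the main theorem of Jiang, Liu, Sun and Tian [JLST], proved by comparison with open orbit integrals. Jin, Liu and Sun [JLS] establish the corresponding theory for Bump–Friedberg integrals.

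**What is new.** The contribution is the proof. It treats even and odd $n$, all twists and all number fields together. It needs none of the following:

- a local or global exterior square functional equation;
- meromorphic continuation of general local exterior square integrals;
- open orbit integrals or asymptotic expansions of Whittaker functions;
- the unitary dual, or the theorems of Kim and Belt.

Instead we prove two rules for attaching a character to a principal series (Proposition 1). Both come from one change of variables (Lemma 5), which replaces a subspace by its annihilator. We quote only standard facts about $GL_n$ and the global unfolding of Bump and Friedberg [BF].

The Godement sections of Lemma 4 are taken from Jacquet [J2]. The induction in §3.1, which removes either the first or the last block, goes back to [JPSS] and [J2] and is the one used in [JY]. There the analogue of our rule (B) is deduced from the functional equation, whereas we prove it directly. I have seen only excerpts of [JLS], and claim no priority for local identities that may overlap with it.

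## 2. Local integrals and the two rules

Let $F=\mathbb R$ or $\mathbb C$, with its normalized absolute value and $\psi(x)=e^{2\pi i\operatorname{Tr}_{F/\mathbb R}x}$. Put $G_n=GL_n(F)$. Let $N_n$ be the upper unipotent subgroup, and set $\psi(u)=\psi(\sum u_{i,i+1})$ on it. Characters of $F^\times$, including $|\cdot|$, are applied to matrices through the determinant.

We write $\times$ for normalized smooth induction. A *principal series* $\xi_1\times\dots\times\xi_n$ may be reducible. The space $\mathcal S(V,\sigma)$ consists of the Schwartz functions on $V$ with values in $\sigma$. On any space of matrices the Fourier transform is defined by
$$\Phi(x)=\int\widehat\Phi(z)\psi(\operatorname{tr}xz)\,dz,$$
where $z$ has the transposed shape.

The sign $\doteq$ means equality up to a nonzero constant independent of $s$ and of the test functions. For a representation $\kappa$ of the Weil group, put $\gamma(s,\kappa)=L(1-s,\kappa^\vee)/L(s,\kappa)$. The archimedean $\varepsilon$-factors are constants and are ignored.

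### 2.1. Standard facts

**(W)** ([W, Ch. 15], [CHM].) A principal series $\sigma$ has, up to a scalar, exactly one nonzero continuous functional $\lambda$ with $\lambda\sigma(u)=\psi(u)\lambda$. If $\sigma$ is a principal series of $G_{n-1}$, the functionals on $\xi\times\sigma$ and on $\sigma\times\xi$ are Jacquet's integrals
$$\int_{F^{n-1}}\lambda f\left(\begin{pmatrix}0&1\\1_{n-1}&0\end{pmatrix}\begin{pmatrix}1_{n-1}&X\\0&1\end{pmatrix}\right)\psi(-X_{n-1})\,dX,$$
$$\int_{F^{n-1}}\lambda f\left(\begin{pmatrix}0&1_{n-1}\\1&0\end{pmatrix}\begin{pmatrix}1&X\\0&1_{n-1}\end{pmatrix}\right)\psi(-X_1)\,dX.$$
They converge for $\operatorname{Re}\xi\gg0$ and $\operatorname{Re}\xi\ll0$ respectively. They continue holomorphically to nonzero functionals for all $\xi$.

**(GJ)** ([GJ], [J1].) For $\sigma=\xi_1\times\dots\times\xi_p$, a character $\nu$, and $\Phi\in\mathcal S(M_p)$,
$$\int_{G_p}\Phi(Y)\sigma(Y)\nu(Y)|Y|^{s+\frac{p-1}2}dY\doteq\prod_i\gamma(s,\nu\xi_i)^{-1}\int_{G_p}\widehat\Phi(Y)\sigma(Y)^{-1}\nu(Y)^{-1}|Y|^{\frac{p+1}2-s}dY,$$
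in the sense of meromorphic continuation of matrix coefficients. The case of the trivial representation is an identity of tempered distributions, meromorphic in the character $\tau$:
$$\int_{G_p}\Phi(h)\tau(h)\,dh=c_p(\tau)\int_{M_p}\widehat\Phi(z)\tau(z)^{-1}dz.\tag{1}$$
Here $c_p$ is meromorphic with discrete zeros, and $c_0=1$.

**(DM)** ([DM].) In a smooth Fréchet representation $\sigma$ of a Lie group $G$, every vector is a finite sum $\sum\sigma(\eta_i)v_i$ with $\eta_i\in C_c^\infty(G)$.

### 2.2. The Bump–Friedberg integral

Let $H_n\subset G_n$ consist of the matrices with $h_{ij}=0$ unless $i\equiv j\pmod2$. Write $h=(h_1,h_2)$, where $h_1$ is the block of odd indices and $h_2$ the block of even indices. The character $\psi$ is trivial on $N_n^H=N_n\cap H_n$.

Let $V_n$ be the space of row vectors $y\in F^n$ with $y_j=0$ unless $j\equiv n\pmod 2$. It contains $\mathbf e_n=(0,\dots,0,1)$.

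Fix a unitary character $\chi$ and a real number $a$. Put $\alpha=|\cdot|^a$, $\beta=\chi|\cdot|^{s-a}$, and
$$\mu_n(h)=\begin{cases}\alpha(h_1)\beta(h_2)&n\text{ odd},\\ \alpha(h_1)\beta(h_2)\,|h_1|^{-1/2}|h_2|^{1/2}&n\text{ even}.\end{cases}$$
For a principal series $\sigma$ of $G_n$ and $\Psi\in\mathcal S(V_n,\sigma)$, set
$$Z(s,\Psi)=\int_{N_n^H\backslash H_n}\lambda\big(\sigma(h)\Psi(\mathbf e_nh)\big)\,\mu_n(h)\,dh.$$

**Convention.** The number $a$ is large and avoids a discrete set. Both conditions depend only on $\chi$ and the finitely many principal series in play. These integrals are taken for $\operatorname{Re}s>2a$.

To check convergence, write $h=tk$ with $t$ diagonal and $k$ in the maximal compact subgroup. Applying a simple root vector to $v$ multiplies $\lambda(\sigma(t)v)$ by a constant times $t_i/t_{i+1}$. By moderate growth, $\lambda(\sigma(h)\Psi(\mathbf e_nh))$ is therefore bounded by a fixed power of $\max_i|t_i|^{\pm1}$ times a rapidly decreasing function of
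$$t_1/t_2,\ \dots,\ t_{n-1}/t_n,\ t_n.$$
The product of these coordinates is $t_1$. So in $|\mu_n(t)|$ each has exponent at least $a-O(1)$, and the integral converges absolutely and is continuous in $\Psi$.

Let $\mathcal Z(\sigma)$ be the vector space of functions $s\mapsto Z(s,\Psi_s)$, where $s\mapsto\Psi_s$ is an **entire** map $\mathbb C\to\mathcal S(V_n,\sigma)$. For $n=0$, let $\mathcal Z$ be the space of entire functions. The same definitions apply to irreducible generic representations.

**Proposition 1.** *For every $\sigma=\xi_1\times\dots\times\xi_{n-1}$ and every character $\xi$,*
$$\mathcal Z(\xi\times\sigma)\supseteq\mathcal Z(\sigma),\tag{A}$$
$$\mathcal Z(\sigma\times\xi)\supseteq\prod_{i=1}^{n-1}\gamma(s,\chi\xi\xi_i)^{-1}\cdot\mathcal Z(\sigma).\tag{B}$$

We first deduce the theorem, and then prove the proposition in §§4–5.

## 3. Proof of the theorem from the two rules

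### 3.1. The archimedean places

An irreducible generic representation of $G_n$ has the form $\delta_1\times\dots\times\delta_r$, with the factors in any order [V]. Each $\delta_i$ is a character or, for $F=\mathbb R$, an essentially discrete series representation of $G_2$. The Langlands parameter is the sum $\rho_1\oplus\dots\oplus\rho_r$ of the parameters of the $\delta_i$.

For $t-t'\in\mathbb Z$, put $\rho(t,t')=\operatorname{Ind}_{\mathbb C^\times}^{W_{\mathbb R}}(z^t\bar z^{t'})$. If $t-t'>0$, the discrete series with this parameter is a quotient of $\xi'\times\xi''$, where $\xi'=\operatorname{sgn}^{t-t'+1}|\cdot|^{t'}$ and $\xi''=|\cdot|^t$. For every semisimple $\kappa$,
$$\wedge^2\rho(t,t')=\xi'\xi'',\qquad\gamma(s,\rho(t,t')\otimes\kappa)\doteq\gamma(s,\xi'\otimes\kappa)\,\gamma(s,\xi''\otimes\kappa).\tag{2}$$
To verify the second formula, put $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$. The reflection and duplication formulas give
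$$\gamma(s,\operatorname{sgn}^\epsilon|\cdot|^t)\doteq\Gamma_{\mathbb C}(1-s-t)\sin\tfrac\pi2(s+t+\epsilon),$$
$$\gamma(s,\rho(t,t'))\doteq\Gamma_{\mathbb C}(1-s-t)\,\Gamma_{\mathbb C}(1-s-t')\sin\pi(s+t).$$
If $\kappa$ is a character, use $\sin2x=2\sin x\cos x$. If $\kappa=\rho(u,u')$, use $\rho(t,t')\otimes\kappa=\rho(t+u,t'+u')\oplus\rho(t+u',t'+u)$.

An irreducible $\kappa$ has *exponent* $e\in\mathbb R$ if $\kappa|\cdot|^{-e}$ is unitary. In that case $L(s,\kappa)$ is holomorphic and nonzero for $\operatorname{Re}s>-e$.

**Proposition 2.** *Let $\pi$ be an irreducible generic representation of $G_n$ with parameter $\rho$, and let $s_0\in\mathbb C$. Some $z\in\mathcal Z(\pi)$ extends meromorphically to $\mathbb C$, with $z(s)/L(s,\wedge^2\rho\otimes\chi)$ holomorphic and nonzero at $s_0$.*

*Proof.* Order the $\delta_i$ so that the exponents of the $\rho_i$ satisfy $e_1\ge\dots\ge e_r$. Let $\sigma_i$ be $\delta_i$ if this is a character, and the above $\xi'\times\xi''$ otherwise. Then $\pi$ is a quotient of $\sigma=\sigma_1\times\dots\times\sigma_r$. By the uniqueness in (W), $\mathcal Z(\sigma)\subseteq\mathcal Z(\pi)$. We find $z\in\mathcal Z(\sigma)$ by induction on $r$, starting with $z=1$ for $r=0$.

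*Case 1: $\operatorname{Re}s_0>-e_1-e_r$.* Write
$$\wedge^2\rho\otimes\chi=\big(\wedge^2(\rho_2\oplus\dots\oplus\rho_r)\otimes\chi\big)\oplus\kappa.$$
The exponents of $\kappa$ have the form $e_1+e_j\ge e_1+e_r$, so $L(s,\kappa)$ is holomorphic and nonzero at $s_0$. By (A), applied once or twice, the function found for $\sigma_2\times\dots\times\sigma_r$ lies in $\mathcal Z(\sigma)$. It has the required property.

*Case 2: $\operatorname{Re}s_0\le-e_1-e_r$.* Write
$$\wedge^2\rho\otimes\chi=\big(\wedge^2(\rho_1\oplus\dots\oplus\rho_{r-1})\otimes\chi\big)\oplus\kappa.$$
The exponents of $\kappa$ are now at most $e_1+e_r$, so $L(1-s,\kappa^\vee)$ is holomorphic and nonzero at $s_0$. Let $z'$ be the function found for $\sigma_1\times\dots\times\sigma_{r-1}$. By (B), applied once or twice, and by (2), the space $\mathcal Z(\sigma)$ contains
$$z(s)=z'(s)\,\frac{L(s,\kappa)}{L(1-s,\kappa^\vee)}.$$
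This has the required property. ∎

### 3.2. The global integral

Use the same notation over $\mathbb A$, and write $H=H_n$. For a smooth cusp form $f\in\pi$ and $\Phi\in\mathcal S(V_n(\mathbb A))$, put
$$I(s,f,\Phi)=\int_{H(K)\backslash H(\mathbb A)}f(h)\sum_{0\ne y\in V_n(K)}\Phi(yh)\,\mu_n(h)\,dh.$$

**Poles.** Write $H(\mathbb A)=\mathbb R_{>0}\times H^1$, where $\mathbb R_{>0}$ consists of scalar matrices and $H^1=\{|\det h|=1\}$. On $\mathbb R_{>0}$ we have $\mu_n(t)=|t|^w$, where
$$w=\tfrac n2s\quad(n\text{ even}),\qquad w=\tfrac{n-1}2s+a\quad(n\text{ odd}).$$
Let $d=\dim V_n=\lceil n/2\rceil$. As in Tate's thesis, apply Poisson summation on the range $|t|\le1$. This writes $I$ as two integrals over $|t|\ge1$, plus two integrals over $H(K)\backslash H^1$ multiplied by $1/w$ and $1/(w-d)$.

All four integrals converge for every $s$, because cusp forms decrease rapidly on $H(K)\backslash H^1$ ([MW, I.2], [AGR]). The bounds are locally uniform in $s$. They are continuous in $\Phi$ and, by the closed graph theorem, in $f$.

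Thus, for fixed data at the finite places, $w(w-d)I(s,\cdot)$ is an entire family of continuous functionals on
$$\pi_\infty\widehat\otimes\,\mathcal S(V_n(K_\infty))=\mathcal S(V_n(K_\infty),\pi_\infty).$$
In particular, for every entire family $\Psi_s$ in this space,
$$w(w-d)\,I(s,\Psi_s)\ \text{ is entire.}\tag{3}$$

**Euler product.** For large $a$ and $\operatorname{Re}s>2a$, the unfolding of Bump and Friedberg ([BF]; see also [M]) gives
$$I(s,f,\Phi)=\int_{N_n^H(\mathbb A)\backslash H(\mathbb A)}W_f(h)\Phi(\mathbf e_nh)\mu_n(h)\,dh,$$
where $W_f$ is the Whittaker function of $f$. The unfolding is a Fourier expansion of $f$ along the columns $n,n-1,\dots,2$ in turn. The twist $\chi(h_2)$ does not affect it, since that factor has modulus one and is trivial on $H(K)$ and on unipotent elements.

At a finite place $v\notin S$, take unramified data. If $\psi_v$ is ramified, conjugate the data by a diagonal matrix, which changes the integral by a nonzero constant. Let $A$ be the Satake parameter, and put $x=\alpha(\varpi_v)$ and $y=\beta(\varpi_v)$. Shintani's formula [Sh] turns the local integral into a sum of Schur functions. Littlewood's identity [Mac, I.5] evaluates it:
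$$\sum_{\nu_1\ge\dots\ge\nu_n\ge0}s_\nu(A)\,x^{\nu_1+\nu_3+\cdots}y^{\nu_2+\nu_4+\cdots}=\det(1-xA)^{-1}\det(1-xy\wedge^2\!A)^{-1}.$$
This is $L(a,\pi_v)L(s,\pi_v,\wedge^2\otimes\chi_v)$. Since $a$ is large, the product of the $L(a,\pi_v)$ converges to a nonzero constant.

At a finite place $v\in S$, let $P$ be the group of matrices with last row $\mathbf e_n$, and let $U$ be a small principal congruence subgroup. By [GK], some Whittaker function of $\pi_v$ restricts on $P$ to the function supported on $N_n(U\cap P)$ and given there by $uk\mapsto\psi_v(u)$. Let $U'\subset U$ be a principal congruence subgroup fixing this Whittaker function. Take $\Phi_v$ to be the indicator function of $\mathbf e_n(U'\cap H)$. The local integrand is then the indicator function of a nonempty compact open subset of $N_n^H\backslash H$, so the integral is a positive constant.

**Conclusion.** Fix $s_0$, and let $T$ be the set of finite places in $S$. At each archimedean place choose $z_v(s)=Z(s,\Psi_{v,s})$ as in Proposition 2. For $\Psi_s=\bigotimes_v\Psi_{v,s}$ and large $\operatorname{Re}s$,
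$$I(s,\Psi_s)\doteq L^T(s,\pi,\wedge^2\otimes\chi)\prod_{v\mid\infty}\frac{z_v(s)}{L(s,\pi_v,\wedge^2\otimes\chi_v)}.$$
The last product is meromorphic on $\mathbb C$, and holomorphic and nonzero at $s_0$. By (3), $L^T$ is meromorphic on $\mathbb C$, and $w(w-d)L^T$ is holomorphic at $s_0$.

For even $n$ we have $w(w-d)\doteq s(s-1)$. For odd $n$ we may choose $a$ so that $w(w-d)\ne0$ at $s_0$. Since $s_0$ is arbitrary, the theorem holds for $T$. Passing from $T$ to $S$ multiplies by reciprocals of gamma factors, which are entire. ∎

## 4. Subspaces and their annihilators

Let $\ell=p+q$. Call $(x,y)\in M_{\ell\times p}\times M_{q\times\ell}$ an *annihilating pair* if both matrices have full rank and $yx=0$. Equivalently, $x$ consists of the first $p$ columns of some $g\in G_\ell$, and $y$ of the last $q$ rows of $g^{-1}$. The number $\Delta(x,y)=\det g$ depends only on the pair, and
$$\Delta(gxh,\ h'yg^{-1})=\det g\,\det h\,(\det h')^{-1}\,\Delta(x,y).$$

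Let $\tau$ be a character of $F^\times$. Call $\phi\in\mathcal S(M_{\ell\times p})$ and $\phi'\in\mathcal S(M_{q\times\ell})$ **$\tau$-dual** if, for all annihilating pairs,
$$\int_{G_q}\phi'(hy)\tau(h)\,dh=\tau(\Delta(x,y))\int_{G_p}\phi(xh)\tau(h)\,dh.\tag{4}$$
These integrals converge for $\operatorname{Re}\tau\gg0$. Call a function *regular* if its support is at positive distance from the matrices not of full rank. For a regular function the integral converges for every $\tau$, because $h^{-1}$ is bounded on the support of the integrand.

Every regular $\phi'$ has a dual. Indeed, the Grassmannian is compact, so there is a smooth function $\zeta$, compactly supported in the full rank matrices, with $\int_{G_p}\zeta(xh)\,dh=1$ for all $x$ of full rank. Put
$$\phi(x)=\zeta(x)\,\tau(\Delta(x,y))^{-1}\int_{G_q}\phi'(hy)\tau(h)\,dh,\tag{5}$$
where $(x,y)$ is any annihilating pair. The value does not depend on $y$, and (4) follows at once. The function $\phi$ is entire in $\tau$. By transposition, the same construction gives a dual $\phi'$ for every regular $\phi$.

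**Lemma 3.** *Put $\tau^\vee=\tau^{-1}|\cdot|^\ell$. Let $\phi$ and $\phi'$ be entire functions of $\tau$. Suppose that $\widehat{\phi'}$ and $\widehat\phi$ are regular and $\tau^\vee$-dual for every $\tau$. Then, for $\operatorname{Re}\tau\gg0$, the functions $\pm\frac{c_q}{c_p}(\tau)\,\phi$ and $\phi'$ are $\tau$-dual wherever this ratio is finite. The sign is $\tau(-1)^{pq}$.*

*Proof.* Replace $\phi$ and $\phi'$ by $\tau(g)\phi(g\,\cdot)$ and $\phi'(\cdot\,g^{-1})$. Their transforms become $\tau(g)|g|^{-p}\widehat\phi(\cdot\,g^{-1})$ and $|g|^q\widehat{\phi'}(g\,\cdot)$. These are again $\tau^\vee$-dual, because $\tau\tau^\vee=|\cdot|^{p+q}$. So it suffices to check (4) at $x=\binom{1_p}0$, $y=(0,1_q)$.

The Fourier transform of $h\mapsto\phi\binom h0$ is $z_1\mapsto\int\widehat\phi(z_1,z_2)\,dz_2$. Apply (1) and substitute $(z_1,z_2)=h(1_p,X)$. This gives
$$\int_{G_p}\phi(xh)\tau(h)\,dh=c_p(\tau)\int_{M_{p\times q}}\int_{G_p}\widehat\phi\big(h(1_p,X)\big)\tau^\vee(h)\,dh\,dX.$$
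In the same way,
$$\int_{G_q}\phi'(hy)\tau(h)\,dh=c_q(\tau)\int_{M_{p\times q}}\int_{G_q}\widehat{\phi'}\Big(\tbinom{-X}{1_q}h\Big)\tau^\vee(h)\,dh\,dX.$$
The left sides are continued meromorphically, and the double integrals converge absolutely for $\operatorname{Re}\tau<0$. The matrices $\binom{-X}{1_q}$ and $(1_p,X)$ form an annihilating pair with $\Delta=(-1)^{pq}$. So the two inner integrals agree up to the stated sign. Continuation in $\tau$ finishes the proof. ∎

This section applies verbatim to functions with values in a Fréchet space. Hence it applies, one variable at a time, to functions of two matrix variables.

## 5. Proof of the two rules

For $n=1$ we have $Z(s,\Psi)=\int\Psi(h)\,\xi\alpha(h)\,dh$, which does not involve $s$. So $\mathcal Z(\xi)$ contains all entire functions, and both rules hold. From now on $n\ge2$.

### 5.1. Godement sections

For $\Phi\in\mathcal S(M_{(n-1)\times n},\sigma)$ and $g\in G_n$, define
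$$W_\Phi(g)=\xi(g)|g|^{\frac{n-1}2}\int_{N_{n-1}\backslash G_{n-1}}\lambda\sigma(m)\left[\int_{N_n}\Phi\big((m^{-1},0)ug\big)\psi(u)^{-1}du\right]\xi(m)^{-1}|m|^{-\frac n2}dm.$$
Write $m=bk$ and $g=tk'$ with $b,t$ diagonal and $k,k'$ in the maximal compact subgroups. After rescaling the entries of $u$, the bracket becomes a partial Fourier transform. It is a fixed monomial in the $|b_i|,|t_j|$ times a Schwartz function of
$$t_1/b_1,\ b_1/t_2,\ t_2/b_2,\ \dots,\ t_{n-1}/b_{n-1},\ b_{n-1}/t_n,\tag{6}$$
uniformly in $k,k'$. For fixed $g$ it decays rapidly as any $b_i$ tends to $0$ or $\infty$. So $W_\Phi(g)$ converges and is entire in $\xi$.

**Lemma 4.** *If $\Phi$ is supported in a compact set of full rank matrices, then $W_\Phi$ is the Whittaker function of a vector in $\xi\times\sigma$. If $\widehat\Phi$ is so supported, then $W_\Phi$ is the Whittaker function of a vector in $\sigma\times\xi$. For a fixed compact set, the vector is a continuous linear function of $\Phi$.*

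*Proof.* In the first case put
$$f(g)=\xi(g)|g|^{\frac{n-1}2}\int_{G_{n-1}}\sigma(m)\Phi\big((0,m^{-1})g\big)\,\xi(m)^{-1}|m|^{-\frac n2}dm.$$
The integrand has compact support, so $f$ is entire in $\xi$. A change of variable in $m$ shows that $f\in\xi\times\sigma$.

Insert the right translate of $f$ by $g$ into Jacquet's integral. The argument of $\Phi$ becomes $m^{-1}(1_{n-1},X)g$. On the support, $\|m^{\pm1}\|$ is polynomially bounded in $X$, and $|m|$ is comparable to a positive power of $1+\|X\|$. So the integral over $(X,m)$ converges absolutely for $\operatorname{Re}\xi\gg0$. Splitting off $N_{n-1}$ from the $m$-integral gives $W_\Phi(g)$. Both sides are entire in $\xi$, so they agree for all $\xi$.

In the second case, Fourier inversion in the entries above the diagonal gives
$$\int_{N_n}\Phi\big((1_{n-1},0)u\big)\psi(u)^{-1}du=\int_{N_n}\widehat\Phi\Big(u\tbinom0{1_{n-1}}\Big)\psi(u)\,du$$
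for every Schwartz function. Apply this to $\Phi(m^{-1}\cdot g)$, whose transform is $|m|^n|g|^{1-n}\widehat\Phi(g^{-1}\cdot m)$. We obtain
$$W_\Phi(g)=\xi(g)|g|^{-\frac{n-1}2}\int_{N_{n-1}\backslash G_{n-1}}\lambda\sigma(m)\left[\int_{N_n}\widehat\Phi\Big(g^{-1}u\tbinom0m\Big)\psi(u)\,du\right]\xi(m)^{-1}|m|^{\frac n2}dm.$$
The same argument, now starting from $\operatorname{Re}\xi\ll0$, identifies this with the Whittaker function of
$$f(g)=\xi(g)|g|^{-\frac{n-1}2}\int_{G_{n-1}}\sigma(m)\widehat\Phi\Big(g^{-1}\tbinom m0\Big)\xi(m)^{-1}|m|^{\frac n2}dm,$$
which lies in $\sigma\times\xi$. ∎

### 5.2. The change of variables

Put
$$\mathcal X=\{x\in M_n:\text{the last row lies in }V_n\},\qquad\mathcal Y=\{(Y,X):Y\in M_{n-1},\ X\in{}^tV_{n-1}\}\subset M_{(n-1)\times n}.$$
Sort the columns of $x\in\mathcal X$ and the rows of $y\in\mathcal Y$ by parity. This gives two pairs of matrix spaces of the kind considered in §4:

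- the columns of index $\equiv n$ and the rows of index $\equiv n-1$, with $\ell=n$;
- the columns of index $\equiv n-1$ and the rows of index $\equiv n$, with $\ell=n-1$ (their last entries vanish and are dropped).

For the pair containing the even columns, $p=q=\lfloor n/2\rfloor$.

Attach a character $\tau_1$ to the pair containing the odd columns, and $\tau_2$ to the other pair, where
$$(\tau_1,\tau_2)=\begin{cases}\big(\alpha\xi|\cdot|^{\frac{n-1}2},\ \beta\xi|\cdot|^{\frac{n-1}2}\big)&n\text{ odd},\\[2pt]\big(\alpha\xi|\cdot|^{\frac{n-2}2},\ \beta\xi|\cdot|^{\frac n2}\big)&n\text{ even}.\end{cases}$$
Note that $\tau_1$ does not depend on $s$. Call $\phi\in\mathcal S(\mathcal X,\sigma)$ and $\phi'\in\mathcal S(\mathcal Y,\sigma)$ *dual* if (4) holds with both pairs integrated at once.

For $g\in M_n$, let $[g]\in\mathcal Y$ be its coordinate projection. Suppose $g\in G_n$ has last row $\mathbf e_n$. Then $g$ and $[g^{-1}]$ give two annihilating pairs, each with $\Delta=\pm\det g$ for a fixed sign. So dual functions satisfy
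$$\int_{H_{n-1}}\phi'(h[g^{-1}])\,\tau_2(h_1)\tau_1(h_2)\,dh\doteq(\tau_1\tau_2)(g)\int_{H_n}\phi(gh)\,\tau_1(h_1)\tau_2(h_2)\,dh,\tag{7}$$
with a constant independent of $g$.

For $y\in V_n$, write $\phi_y$ for the function on $M_{(n-1)\times n}$ obtained from $\phi$ by fixing the last row to be $y$. Put $\theta=\chi\xi|\cdot|^{s+\frac{n-2}2}$. For $y\in V_{n-1}$, define
$$\Psi_{\phi'}(y)=\int_{G_{n-1}}\sigma(Y)\left[\int_{{}^tV_{n-1}}\phi'(Y,X)\psi(yX)\,dX\right]\theta(Y)\,dY.$$
Under our convention this converges in a Sobolev norm for which $\lambda$ is continuous. Derivatives can be moved onto $\phi'\theta$, so $\Psi_{\phi'}\in\mathcal S(V_{n-1},\sigma)$.

**Lemma 5.** *If $\phi$ and $\phi'$ are dual, then*
$$\int_{N_n^H\backslash H_n}W_{\phi_{\mathbf e_nh}}(h)\,\mu_n(h)\,dh\doteq Z(s,\Psi_{\phi'}).$$

*Proof.* The definitions give, for either parity of $n$,
$$\mu_n(h)\xi(h)|h|^{\frac{n-1}2}=\tau_1(h_1)\tau_2(h_2)\qquad(h\in H_n),$$
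$$\mu_{n-1}(h)^{-1}\theta(h)|h_V|=\tau_2(h_1)\tau_1(h_2)\qquad(h\in H_{n-1}),$$
$$\theta\,(\tau_1\tau_2)^{-1}=\xi^{-1}|\cdot|^{-\frac n2}.$$
Here $h_V$ is the block of $h$ acting on $V_{n-1}$. Identify $m\in G_{n-1}$ with $\operatorname{diag}(m,1)$.

On the left side, insert the definition of $W$ and exchange the integrals over $h$ and $m$. Since the last row of $m^{-1}uh$ is $\mathbf e_nh$, the result is
$$\int_{N_{n-1}\backslash G_{n-1}}\lambda\big(\sigma(m)A(m)\big)\,\xi(m)^{-1}|m|^{-\frac n2}dm,$$
where
$$A(m)=\int_{N_n/N_n^H}\psi(u)^{-1}\int_{H_n}\phi(m^{-1}uh)\,\tau_1(h_1)\tau_2(h_2)\,dh\,du.$$

On the right side, substitute $(Y,X)=h^{-1}(u'm,X')$, with $u'\in N_{n-1}$ and $m\in N_{n-1}\backslash G_{n-1}$. The Jacobian is $|h_V|^{-1}$. For $u=\begin{pmatrix}u'&X'\\0&1\end{pmatrix}$ we have $(u'm,X')=[um]$, and the two additive characters combine to $\psi(u)$. Modulo $N_{n-1}^H$, these $u$ represent $N_n^H\backslash N_n$. Exchange the integrals over $h$ and $m$, and replace $h$ by $h^{-1}$. The result is
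$$\int_{N_{n-1}\backslash G_{n-1}}\lambda\big(\sigma(m)B(m)\big)\,\theta(m)\,dm,$$
where
$$B(m)=\int_{N_n^H\backslash N_n}\psi(u)\int_{H_{n-1}}\phi'(h[um])\,\tau_2(h_1)\tau_1(h_2)\,dh\,du.$$

Now replace $u$ by $u^{-1}$ and apply (7) with $g=m^{-1}u$. This gives $B(m)\doteq(\tau_1\tau_2)(m)^{-1}A(m)$, so the two sides agree.

It remains to justify the exchanges. Keep the unipotent integral innermost, and write $h=tk'$ and $m=bk$. On the left, that integral is a fixed monomial times a Schwartz function of the coordinates (6) and $t_n$. The product of these coordinates is $t_1$. On the right, the same rescaling gives a fixed monomial times a Schwartz function of
$$b_1/t_1,\ t_1/b_2,\ \dots,\ b_{n-1}/t_{n-1},\ t_{n-1},$$
whose product is $b_1$.

The parameters enter through $\mu_n(t)$ on the left and through $\mu_{n-1}(t)\theta(t^{-1}b)$ on the right. In both cases every coordinate has an exponent of real part at least $a-O(1)$. By moderate growth of $\sigma$, both integrals over $(h,m)$ converge absolutely.

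Finally, for fixed $m$ the integrals over $(h,u)$ converge absolutely. Integrating a seminorm of $\phi$ or $\phi'$ over $u$ leaves a fixed monomial times a rapidly decreasing function of the $t_i$ or the $t_i^{-1}$ respectively. Since $\operatorname{Re}\tau_1$ and $\operatorname{Re}\tau_2$ are large, the remaining integral converges. ∎

### 5.3. Two choices of test function

Let $\Psi_s$ be an entire family in $\mathcal S(V_{n-1},\sigma)$. Such families form a smooth Fréchet representation of $G_{n-1}$, acting on the values through $\sigma$. By (DM) we may write
$$\Psi_s(y)=\int_{G_{n-1}}\sigma(Y)\,T_s(Y,y)\,dY,\qquad T_s(Y,y)=\sum_i\eta_i(Y)\Psi_{i,s}(y).$$
The $\Psi_{i,s}$ are entire families, and the $\eta_i$ are supported in a compact set $C\subset G_{n-1}$.

**Proof of (A).** Define $\phi'=\phi'_s$ by
$$\int\phi'(Y,X)\psi(yX)\,dX=T_s(Y,y)\,\theta(Y)^{-1}.$$
Then $\Psi_{\phi'}=\Psi_s$. Since $Y\in C$ on its support, $\phi'$ is regular in both of its matrix variables. Applying (5) in each gives a dual function $\phi$. It is entire in $s$ and supported in a fixed compact subset of $\mathcal X$.

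We claim that this compact set can be chosen so that the top $n-1$ rows are linearly independent on it. For $x$ with both column blocks of full rank, let $R\subset F^n$ and $R'\subset F^{n-1}$ be the annihilators of the two blocks. If $\phi(x)\ne0$ for some $s$, then by (5) there is $Y\in C$ such that:

- the projection of $R$ to the first $n-1$ coordinates lies in the span of the rows of $Y$ of index $\equiv n-1$;
- $R'$ lies in the span of the other rows of $Y$.

Because $C$ is compact, this is a closed condition on $(R,R')$. So it holds on the closure of the set of such $x$. If a row vector $r$ annihilates the top $n-1$ rows of $x$, then $(r,0)\in R$ and $r\in R'$. The two spans are complementary, so $r=0$. This proves the claim.

By Lemma 4, $W_{\phi_y}$ is the Whittaker function of a vector $\Psi_s^+(y)\in\xi\times\sigma$, and $\Psi_s^+$ is an entire family in $\mathcal S(V_n,\xi\times\sigma)$. Lemma 5 gives $Z(s,\Psi_s^+)\doteq Z(s,\Psi_s)$. ∎

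**Proof of (B).** Define $\phi'=\phi'_s$ by
$$\widehat{\phi'}\binom Y{-y}=T_s(Y^{-1},y)\,\theta(Y)\,|Y|^{1-n}.$$
As a function of $Y$, the left side is the Fourier transform of $\int\phi'(\cdot,X)\psi(yX)\,dX$. So (GJ), with $p=n-1$ and $\nu=\chi\xi$, gives
$$\Psi_{\phi'}\doteq\prod_i\gamma(s,\chi\xi\xi_i)^{-1}\,\Psi_s.$$

Apply the transpose of the construction in (A) to $\widehat{\phi'}$, using the characters $\tau_1^\vee$ and $\tau_2^\vee$. Call the result $\widehat\phi$, which defines $\phi\in\mathcal S(\mathcal X,\sigma)$. It is entire in $s$. By the claim just proved, $\widehat\phi$ is supported in a fixed compact set on which the first $n-1$ columns are independent.

The Fourier transform of $\phi_y$ is obtained from $\widehat\phi$ by inverting the transform in the last column only. It is therefore supported in a fixed compact set of full rank matrices. By Lemma 4, the functions $W_{\phi_y}$ come from an entire family $\Psi_s^-\in\mathcal S(V_n,\sigma\times\xi)$.

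For fixed $\phi'$, the construction is entire in $\tau_1$ and $\tau_2$. So Lemma 3 applies to each of the two pairs and shows that $c\,\phi$ is dual to $\phi'$, for a scalar $c$. The pair containing the even columns has $p=q$ and contributes only a sign. Hence $c=\pm(c_q/c_p)(\tau_1)$, with $p$ and $q$ those of the other pair. This does not depend on $s$, and it is finite and nonzero for $a$ outside a discrete set.

Lemma 5 now gives
$$Z(s,\Psi_s^-)\doteq\prod_i\gamma(s,\chi\xi\xi_i)^{-1}\,Z(s,\Psi_s).$$
This proves (B), and with it Proposition 1 and the theorem. ∎
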